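\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\Sext}{\Sigma_{\mathrm{ext}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RN}{Reissner--Nordstr\"om}
\newcommand{\MP}{Majumdar--Papapetrou}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A classification of static electro--vacuum space--times containing an
asymptotically flat spacelike hypersurface with complete interior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

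\begin{abstract}
We remove the compact interior hypothesis from the static electro--vacuum
uniqueness theorem. In every dimension $n+1\ge4$, a static solution whose orbit
space is metrically complete and contains an asymptotically flat end is either a
non--extreme \RN{} solution or a \MP{} solution over Euclidean space. Nothing is
assumed about the topology, the number or compactness of the horizons, the
remaining ends, or the size of the potentials. We determine exactly which \MP{}
solutions occur; those with bounded electric field are the standard ones. This
extends theorems of Chru\'sciel, of Chru\'sciel and Tod, of Kunduri and Lucietti,
and of Lucietti.
\end{abstract}

\section{Introduction}

The problem of listing all regular, asymptotically flat, static black hole
solutions of the Einstein--Maxwell equations goes back to Israel~\cite{Israel}.
With $n$ denoting the dimension of space, the known results can be summarized as
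follows:
\begin{enumerate}
\item Let $n=3$. Non--degenerate horizons lead to the \RN{}
solution~\cite{Ruback,Simon,Masood}. Degenerate ones with charges of one sign lead
to the standard \MP{} solutions~\cite{Heusler,ChNad}. Chru\'sciel~\cite{Ch}
excluded mixtures of the two under the same sign condition, and Chru\'sciel and
Tod~\cite{ChTod} removed that condition by determining the near--horizon geometry.
See also~\cite{ChGal} concerning analyticity.
\item Let $n\ge4$. Non--degenerate horizons were treated by Gibbons, Ida and
Shiromizu~\cite{GIS}. Kunduri and Lucietti~\cite{KL} allowed magnetic fields, and
indicated how to exclude degenerate components on spin manifolds when $m>|Q|$.
Lucietti~\cite{Lucietti} treated the case $m=|Q|$ under hypotheses on the horizon
(compare~\cite{Rogatko}).
\end{enumerate}
In these works the orbit space consists of a compact piece and finitely many ends,
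each of which is asymptotically flat or leads to a degenerate horizon. This rules
out in advance infinitely many horizons, non--compact horizons, and internal
infinities of any other kind. Here we show that completeness can replace this
hypothesis. The terminology is explained in Section~\ref{Sprel}.

\begin{Theorem}\label{T1}
Let $(M,g,F)$ be a smooth static solution of the Einstein--Maxwell equations in
dimension $n+1\ge4$, with defining Killing vector $X$. Let $\cS$ be an embedded
spacelike hypersurface, and let $\Sigma$ be a connected component of the subset of
$\cS$ on which $X$ is timelike. Suppose that:
\begin{enumerate}
\item $\Sigma$ contains an asymptotically flat end.
\item Every curve in $\Sigma$ of finite length has an end point in $\cS$. (This
holds, e.g., if $\cS$ is complete.)
\item The zeros of $X$ on $\partial\Sigma$, if there are any, are bifurcation
points, that is, $\nabla X$ generates a boost there.
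\end{enumerate}
Then $\Sigma$ is simply connected and has only one asymptotically flat end. After a
duality rotation if $n=3$, a neighborhood of $\Sigma$ is isometric, together with
its Maxwell field, to an open subset of one of the following:
\begin{enumerate}
\item[(i)] a \RN{} space--time with $m>|Q|$;
\item[(ii)] a \MP{} space--time whose source $\mu$ satisfies \eqref{wolff} below.
\end{enumerate}
The image of $\Sigma$ meets every static orbit of the model exactly once. If the
closure of $\Sigma$ is the union of a compact set and of finitely many
asymptotically flat ends, then the space--time in (ii) is a standard one.
\end{Theorem}

We deduce this from a more general statement, which refers only to the orbit space
and allows any number of Maxwell fields.

\begin{Theorem}\label{T2}
Let $(\hS,h,V,E,B)$ be a complete electrostatic system of dimension $n\ge3$
containing an asymptotically flat end. Then $\hS$ is simply connected and has no
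second asymptotically flat end. If $n=3$, count the Hodge duals of the magnetic
fields among the electric fields. Then there are no magnetic fields, all electric
fields are constant multiples of a single one--form, and one of the following holds:
\begin{enumerate}
\item[(i)] $\partial\hS\neq\emptyset$, and the system is the \RN{} system
\eqref{RN} with $m>|Q|$.
\item[(ii)] $\partial\hS=\emptyset$, and the system is the \MP{} system \eqref{MP}
on $\R^n\setminus K$. Its source is a finite positive measure $\mu$ with compact,
possibly empty, support $K$, and
\begin{equation}\label{wolff}
\int_0^1\mu\big(B(x,r)\big)^{\frac1{n-2}}\,\frac{dr}{r}=\infty
\qquad\text{for every }x\in K\,.
\end{equation}
\end{enumerate}
Conversely, all these systems are complete. In case (ii) the set $K$ has Hausdorff
dimension zero, and the following are equivalent: $K$ is finite; $|E|$ is bounded;
$\hS$ has finitely many ends.
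\end{Theorem}

Under the hypotheses of~\cite{Ch,ChTod} the orbit space is a complete electrostatic
system, by~\cite[Props.~3.2, 3.3]{Chstatic} and~\cite[Section~3]{Ch}.
Theorem~\ref{T2}, with the last paragraph of Section~\ref{ST1}, therefore contains
the main theorems of those papers. Its proof does not use near--horizon geometry.

Neither hypothesis can be dropped. The super--extreme \RN{} solutions are
asymptotically flat but incomplete, while the Bertotti--Robinson and Melvin
solutions are complete but not asymptotically flat. The list in (ii) cannot be
shortened either. Any atom of $\mu$ satisfies \eqref{wolff}, so every countable
compact set $K$ occurs; examples with infinitely many centers are due to V\'eron,
see~\cite[Appendix~B]{Chnohair}. There are also examples without atoms. Take a
Cantor set whose $j$--th generation consists of $2^j$ intervals of length
$\exp(-3^j)$, each of mass $2^{-j}$. The integral in \eqref{wolff} is then at least
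$\sum_{j\ge1} 2^{-j}3^{j-1}=\infty$.

The main difficulty is the inequality $V+|\phi|\le1$ between the lapse $V$ and the
electric potential $\phi$, on which the conformal method rests. In~\cite{Ruback,Ch}
it follows from the maximum principle, because $V$ tends to zero at every inner
boundary or end. We have no such information, and $V$ and $\phi$ could a priori be
unbounded. Instead we use the focusing of light rays to show that $V$ is
\emph{integrable} over the whole region inside a large sphere. This is enough for a
cut--off argument of the type introduced by Yau~\cite{Yau}, which gives the
inequality (Proposition~\ref{Pmax}). It also gives simple connectedness, in the
spirit of topological censorship~\cite{ChWald}. The underlying comparison geometry
of the optical metric is known,
see~\cite{Brendle,BorghiniFogagnolo,CFMR}.

After this step we use the conformal factors of Masood--ul--Alam~\cite{Masood}, and
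treat magnetic fields as in~\cite{KL}. The conformal metrics need not be complete.
We handle this by adding a small multiple of a supersolution that restores
completeness. This device, and the proof of Proposition~\ref{Pricci}, are adapted
from work on the mass--capacity inequality, see Bi~\cite{Bi}. The positive mass
theorem is needed only for case (i), in the form of Theorem~\ref{PMT}. For
$n\le7$ that theorem is in the journal literature; for $n\ge8$ we rely on the
preprint of Brendle and Wang~\cite{BW}. We also mention that Reiris~\cite{Reiris}
has classified the metrically complete static \emph{vacuum} black holes with $n=3$
and compact horizon, and that Hirsch and Zhang~\cite{HZ} have studied maximally
charged three--dimensional initial data with asymptotically flat and cylindrical
ends.

Section~\ref{Sprel} collects the definitions and two preparatory lemmas.
Theorem~\ref{T2} is proved in Section~\ref{ST2}, and Theorem~\ref{T1} in
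Section~\ref{ST1}.

\section{Preliminaries}\label{Sprel}

Throughout, $n\ge3$ and $a=\frac{n-1}{n-2}$. The Einstein--Maxwell equations are
\[
R_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\tfrac1{n-1}F_{\rho\sigma}F^{\rho\sigma}g_{\mu\nu}\,,
\qquad dF=0=d*F\,.
\]
A solution is \emph{static} if it has a Killing vector $X$ with
$X^\flat\wedge dX^\flat=0$ and $\mathcal L_XF=0$. Where $X$ is timelike we set
\begin{equation}\label{orbit}
\begin{aligned}
V^2&=-g(X,X)\,,& h&=g+V^{-2}X^\flat\otimes X^\flat\,,\\
VE&=-\sqrt{2/a}\;i_XF\,,& B&=F+V^{-2}X^\flat\wedge i_XF\,.
\end{aligned}
\end{equation}
These fields descend to the space of orbits, and hence to any hypersurface
transverse to $X$. Locally $g=-V^2dt^2+h$ and $F=\sqrt{a/2}\,VE\wedge dt+B$. The
field equations give (compare~\cite{KL})
\begin{gather}
\Delta V=V\Big(|E|^2+\frac{|B|^2}{n-1}\Big)\,,\label{eqV}\\
\nabla^2V=V\Big(\Ric+a\,E\otimes E-\frac{|E|^2}{n-2}\,h-2B\circ B
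+\frac{|B|^2}{n-1}\,h\Big)\,,\label{eqRic}\\
d(VE)=0\,,\qquad \dv E=0\,,\qquad dB=0\,,\qquad \dv(VB)=0\,.\label{eqMax}
\end{gather}
Here $(B\circ B)_{ij}=B_{ik}B_j{}^k$ and $|B|^2=B_{ij}B^{ij}$, and all operators are
those of $h$. With $\ell$ Maxwell fields, $E=(E^I)$ and $B=(B^I)$ take values in
$\R^\ell$ and the quadratic terms are summed over $I$. It follows from
\eqref{eqV} and \eqref{eqRic} that
\begin{gather}
R=a|E|^2+|B|^2\ge0\,,\label{scal}\\
V\Ric-\nabla^2V+(\Delta V)h=V\big(a(|E|^2h-E\otimes E)+2B\circ B\big)\ge0\,.\label{nec}
\end{gather}

An \emph{electrostatic system} is a connected smooth Riemannian $n$--manifold
$(\hS,h)$ with boundary, carrying a solution $(V,E,B)$ of
\eqref{eqV}--\eqref{eqMax} which is smooth up to the boundary. We require $V>0$ on
the interior $\Sigma$ and $V=0$ on $\partial\hS$. The boundary may be empty or
non--compact, and may have infinitely many components. The system is
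\emph{complete} if $(\hS,h)$ is a complete metric space.

An \emph{asymptotically flat end} is a closed region $\Sext\subset\Sigma$,
diffeomorphic to $\{r=|x|\ge r_0\}\subset\R^n$, on which
\[
h_{ij}-\delta_{ij}=O(r^{-\alpha})\,,\quad V-1=O(r^{-\alpha})\,,\quad
E,\,B=O(r^{-1-\alpha})\,,\qquad \alpha>\tfrac{n-2}2\,.
\]
Our $O$--symbols at infinity may be differentiated any number of times. For $n=3$
the weaker fall--off conditions of~\cite{Ch} imply these ones,
see~\cite[Section~2]{Ch} and~\cite[Section~1.3]{Chnohair}.

On a simply connected set we write $VE=d\phi$, with $\phi$ taking values in
$\R^\ell$. We normalize $\phi$ to tend to zero at infinity in $\Sext$. The model
solutions have $B=0$. The \emph{\RN{} system} with parameters $m>|Q|$,
$Q\in\R^\ell$, is defined on $\{x\in\R^n: w\le1\}$ by
\begin{equation}\label{RN}
\begin{gathered}
w=\tfrac12\sqrt{m^2-|Q|^2}\;r^{2-n}\,,\qquad H=1+mr^{2-n}+w^2\,,\\
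h=H^{\frac2{n-2}}\delta\,,\qquad V=\frac{1-w^2}H\,,\qquad \phi=\frac{Qr^{2-n}}H\,.
\end{gathered}
\end{equation}
The \emph{\MP{} system} with source $\mu$ is defined off the support $K$ of $\mu$ by
\begin{equation}\label{MP}
U(x)=1+\int\frac{d\mu(y)}{|x-y|^{n-2}}\,,\qquad h=U^{\frac2{n-2}}\delta\,,\qquad
V=\frac1U\,,\qquad\phi=(1-V)e\,,
\end{equation}
where $e\in\R^\ell$ is a unit vector. It is called \emph{standard} if $K$ is finite.
This includes the extreme \RN{} solution and, for $K=\emptyset$, Minkowski
space--time. In each case the associated space--time is $(\R\times\Sigma,-V^2dt^2+h)$.

In terms of the metric $\gamma=V^{2/(n-2)}h$, equations \eqref{eqV}, \eqref{eqRic}
and $\dv E=0$ are equivalent to
\begin{equation}\label{reduced}
\begin{gathered}
\Ric(\gamma)=a\,\frac{dV\otimes dV-d\phi\otimes d\phi}{V^2}+2B\circ B
-\frac{|B|^2}{n-2}\,h\,,\\
\Delta_\gamma\log V=V^{-\frac2{n-2}}\Big(|E|^2+\frac{|B|^2}{n-1}\Big)\,,\qquad
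\dv_\gamma(V^{-2}d\phi)=0\,.
\end{gathered}
\end{equation}
The following expansions are standard.

\begin{Lemma}\label{Lasy}
There are coordinates near infinity in $\Sext$ and a number $\sigma>0$ such that
\[
\gamma=\delta+O(r^{2-n-\sigma})\,,\quad V=1-mr^{2-n}+O(r^{2-n-\sigma})\,,\quad
\phi=Qr^{2-n}+O(r^{2-n-\sigma})\,.
\]
\end{Lemma}

\begin{proof}
Decrease $\alpha$ if necessary so that it is not an integer and $\alpha<n-2$, and
pass to $\gamma$--harmonic coordinates~\cite{Bartnik}. By \eqref{reduced} the flat
Laplacians of $\gamma_{ij}-\delta_{ij}$, $\log V$ and $\phi$ are $O(r^{-2-2\alpha})$.
As $2+2\alpha>n$, each of these functions is a constant times $r^{2-n}$, up to
$O(r^{2-n-\sigma})$. For the constants $c_{ij}$ belonging to $\gamma_{ij}$, the
harmonic coordinate condition gives $c_{ij}=\frac12c_{kk}\delta_{ij}$. Since $n\neq2$,
this forces $c_{ij}=0$.
\end{proof}

Let $N$ be the double of $\hS$ along $\partial\hS$, with the smooth structure given
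by the normal geodesics and with the reflection $\iota$. Extend the fields by
$\iota^*h=h$, $\iota^*V=-V$, $\iota^*E=-E$, $\iota^*B=B$. If $\partial\hS=\emptyset$
we put $N=\hS$.

\begin{Lemma}\label{Ldouble}
The normal derivative of $V$ has no zeros on $\partial\hS$. The extended fields are
smooth on $N$ and satisfy \eqref{eqV}--\eqref{scal} there.
\end{Lemma}

\begin{proof}
Near a boundary point write $h=dx^2+h_{AB}dy^Ady^B$ with $x\ge0$. By \eqref{eqRic},
$V$ solves a linear homogeneous second order equation along each normal geodesic.
As $V>0$ for $x>0$, we have $\partial_xV\neq0$ at $x=0$. Thus $\omega=\log(V/x)$ is
smooth. Let $k^A{}_B=\frac12h^{AC}\partial_xh_{CB}$ and $\omega'=\partial_x\omega$, and
put
\[
Y_+=(h_{AB},\,\omega,\,E_x,\,B_{AB})\,,\qquad Y_-=(k^A{}_B,\,\omega',\,E_A,\,B_{xA})\,.
\]
Write $\simeq$ for equality up to a smooth function of $Y_\pm$ and of their first
two $y$--derivatives. The definitions of $k$ and $\omega'$, the tangential part of
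\eqref{eqRic}, and \eqref{eqV} and \eqref{eqMax} give $\partial_xY_+\simeq0$ and
\[
\partial_xk+\frac kx\simeq0\,,\quad
\partial_x\omega'+\frac{2\omega'+\operatorname{tr}k}x\simeq0\,,\quad
\partial_xE_A+\frac{E_A}x\simeq0\,,\quad
\partial_xB_{xA}+\frac{B_{xA}}x\simeq0\,.
\]
The matrix multiplying $Y_-/x$ is constant and has positive eigenvalues. Hence
$Y_-=0$ at $x=0$, and the Taylor series of $Y_\pm$ in $x$ is determined recursively
by $Y_+|_{x=0}$.

Equations \eqref{eqV}--\eqref{eqMax} are invariant under $x\mapsto-x$ followed by
$(V,E)\mapsto(-V,-E)$. This map sends $Y_\pm(x)$ to $\pm Y_\pm(-x)$ and preserves
$Y_+|_{x=0}$. So the Taylor series of $Y_+$ is even and that of $Y_-$ is odd, which
is the claim.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{ST2}

\subsection{The interior region}

We call $V^{-2}h$ the \emph{optical metric} of $\Sigma$. Consider hypersurfaces which
are parallel for this metric, with optical arc length $t$ as parameter. They move
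with velocity $V\nu$, where $\nu$ is the $h$--unit normal. Let $J$ be their
$h$--area element, $I\!I$ their second fundamental form and $\mathsf H$ their mean
curvature in the metric $h$, so that $\partial_t\log J=V\mathsf H$. The Laplacian of
$V$ along such a hypersurface is $\Delta V-\nabla^2V(\nu,\nu)-\mathsf H\,\nu(V)$.
The variation formula for $\mathsf H$ and \eqref{nec} therefore give
\begin{align*}
\partial_t\mathsf H&=-\big(\Delta V-\nabla^2V(\nu,\nu)+V\Ric(\nu,\nu)\big)
+\mathsf H\,\nu(V)-V|I\!I|^2\\
&\le \mathsf H\,\nu(V)-\frac{V\mathsf H^2}{n-1}\,.
\end{align*}
Along each normal geodesic put $\lambda=\int_0^tV^2dt$ and $\theta=\mathsf H/V$.
Since $\partial_tV=V\nu(V)$, we obtain the Raychaudhuri inequality
$d\theta/d\lambda\le-\theta^2/(n-1)$, with $\theta=d\log J/d\lambda$. Equivalently,
up to the first focal point,
\begin{equation}\label{concave}
J^{1/(n-1)}\ \text{ is a concave function of }\lambda\,.
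\end{equation}

Fix a coordinate sphere $S=\{r=r_1\}\subset\Sext$, so large that $\mathsf H<0$ for the
inward normal. Let $\Omega=\Sigma\setminus\{r>r_1\}$, and let $\rho$ be the optical
distance to $S$ on $\Omega$.

\begin{Proposition}\label{Pvol}
The sets $\{\rho\le T\}$ are compact subsets of $\Sigma$, and
\begin{equation}\label{vol}
\int_\Omega V\,d\mu_h<\infty\,,\qquad
\int_{\{T\le\rho\le2T\}}V^{-1}d\mu_h\le T\,|S|\,.
\end{equation}
Further, $\hS$ is simply connected and has no second asymptotically flat end.
\end{Proposition}

\begin{proof}
Normalize $J=1$ on $S$, and let $1/\lambda_0>0$ be the minimum of $-\theta/(n-1)$ over
$S$. An inward normal geodesic has no focal points while it minimizes the distance
to $S$. During that time \eqref{concave} gives
$0<J^{1/(n-1)}\le1-\lambda/\lambda_0$, so that
\begin{equation}\label{focus}
J\le1\,,\qquad \int_0^tV^2dt<\lambda_0\,.
\end{equation}

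Let $T_*>0$ be the supremum of those $T$ for which $\{\rho\le T\}$ is compact, and
suppose that $T_*<\infty$. By local compactness $\{\rho\le T_*\}$ is not compact.
Hence there are points $p_i$, without accumulation point in $\Sigma$, such that
$\rho(p_i)<T_*$ and $\rho(p_i)\to T_*$. Join them to $S$ by minimizing normal
geodesics. A subsequence of these converges to a minimizing normal geodesic
$c:[0,T_*)\to\Omega$. It has no end point in $\Sigma$, since otherwise it would
extend to $T_*$ and the $p_i$ would accumulate at $c(T_*)$.

By \eqref{focus}, the $h$--length of $c$ is
\[
\int_0^{T_*}V\,dt\le(T_*\lambda_0)^{1/2}<\infty\,.
\]
As $\hS$ is complete, $c$ converges to a point of $\partial\hS$. Near that point $V$
is at most a constant times the remaining $h$--length of $c$. Thus $c$ has infinite
optical length, a contradiction. So $T_*=\infty$.

It follows that, off a set of measure zero, $\Omega$ is parameterized by the
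minimizing normal geodesics from $S$, with $d\mu_h=VJ\,dt\,dA_S$. Now \eqref{focus}
gives $\int_\Omega V\,d\mu_h\le\lambda_0|S|$, as well as the second estimate in
\eqref{vol}.

The integral of $V$ over an asymptotically flat end is infinite, so $\Omega$ contains
no such end. The universal cover of $\hS$ is again a complete electrostatic system.
Since $\Sext$ is simply connected, the cover contains one copy of $\Sext$ for each
element of $\pi_1(\hS)$. Hence $\pi_1(\hS)$ is trivial.
\end{proof}

In particular $\hS$ is orientable. If $n=3$, replacing each $B^I$ by an additional
electric field $*B^I$ leaves \eqref{eqV}--\eqref{eqMax} unchanged. We do this from now
on, so that \emph{$B=0$ when $n=3$}. The potential $\phi$ is defined on all of $\hS$.

Let $\chi_T=1$ on $\{r\ge r_1\}$, and let $\chi_T=\max\{0,\min\{1,2-\rho/T\}\}$ on
$\Omega$. These functions are Lipschitz and increase to $1$ as $T\to\infty$. Their
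supports meet $\Omega$ in compact sets. Their gradients vanish off
$\{T\le\rho\le2T\}$, and
\begin{equation}\label{cutoff}
|\nabla\chi_T|_h\le\frac1{TV}\,.
\end{equation}

\begin{Proposition}\label{Pmax}
One of the following holds:
\begin{enumerate}
\item[(A)] $\partial\hS=\emptyset$, $B=0$, $V\le1$, and $\phi=(1-V)e$ for a constant
unit vector $e$.
\item[(B)] $V+|\phi|<1$ everywhere on $\hS$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $e\in\R^\ell$ with $|e|\ge1$ let $\Psi_e=V^2-|\phi-e|^2$. For $\ell=1$ and
$e=\pm1$ these are the functions of Ruback~\cite{Ruback}. By \eqref{eqV} and
\eqref{eqMax},
\begin{equation}\label{Psi}
\dv(V^{-1}\nabla\Psi_e)=2\Delta V-2V|E|^2=\frac{2V|B|^2}{n-1}\ge0\,.
\end{equation}
Fix $\varepsilon>0$ and put $f=\max\{\Psi_e-\varepsilon,0\}$. Since $\Psi_e$ tends to
$1-|e|^2\le0$ in $\Sext$, the function $f$ vanishes for large $r$. Thus $\chi_T^2f$ has
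compact support in $\Sigma$. We multiply \eqref{Psi} by it, integrate by parts, and
use the Cauchy--Schwarz inequality. Since $0\le f\le V^2$, \eqref{cutoff} gives
\[
\int V^{-1}\chi_T^2|\nabla f|^2d\mu_h\le4\int V^{-1}f^2|\nabla\chi_T|^2d\mu_h
\le\frac4{T^2}\int_\Omega V\,d\mu_h\,.
\]
By \eqref{vol} the right--hand side tends to zero as $T\to\infty$. Hence $f$ is
constant, and so $f\equiv0$. As $\varepsilon$ was arbitrary,
\begin{equation}\label{allE}
V\le|\phi-e|\qquad\text{whenever }|e|\ge1\,.
\end{equation}
Let $p\in\Sigma$. If $|\phi(p)|\ge1$, the choice $e=\phi(p)$ contradicts $V(p)>0$. So
$|\phi(p)|<1$. Choosing a unit vector $e$ with $\phi(p)=|\phi(p)|e$ we obtain
$V+|\phi|\le1$ at $p$. By continuity this holds on $\hS$.

Suppose that equality holds at $p\in\partial\hS$, so that $e=\phi(p)$ is a unit
vector. Along the normal geodesic from $p$ we have $\phi-e=O(x^2)$, because
$d\phi=VE$. By Lemma~\ref{Ldouble}, $V$ vanishes exactly to first order. This
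contradicts \eqref{allE}. Thus $|\phi|<1$ on $\partial\hS$.

Suppose finally that equality holds at $p\in\Sigma$, and choose $e$ as before. Then
$\Psi_e\le0$ and $\Psi_e(p)=0$. By \eqref{Psi} and the strong maximum principle,
$\Psi_e\equiv0$ and $B\equiv0$. Hence $|e-\phi|+|\phi|=V+|\phi|\le|e|$. So $\phi$ lies
on the segment from $0$ to $e$, and $\phi=(1-V)e$. This would give $|\phi|=1$ on
$\partial\hS$, which must therefore be empty.
\end{proof}

\subsection{The extreme case}

Assume (A). By \eqref{reduced} the metric $\gamma$ is Ricci flat, and $U=1/V\ge1$ is
$\gamma$--harmonic. Note that $\gamma$ need not be complete.

\begin{Lemma}\label{Lflat}
The metric $\gamma$ is flat.
\end{Lemma}

\begin{proof}
For $0<\varepsilon<1$ let
\[
U_\varepsilon=1-\varepsilon+\varepsilon U\,,\quad
h_\varepsilon=U_\varepsilon^{\frac2{n-2}}\gamma\,,\quad
V_\varepsilon=1/U_\varepsilon\,,\quad\phi_\varepsilon=(1-V_\varepsilon)e\,.
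\]
These fields solve \eqref{reduced} with $B=0$, so \eqref{nec} and \eqref{concave} hold
for them. Their optical metric $V_\varepsilon^{-2}h_\varepsilon$ is complete, since it is
bounded below by $\varepsilon^{2/(n-2)}h$. It converges to $\gamma$ smoothly on compact
sets as $\varepsilon\to0$.

Fix $p\in\Sigma$ and a small $s>0$. Let $\mathcal B_t$ be the ball of radius $t$ about
$p$ in this optical metric. Let $A_\varepsilon$ be the $h_\varepsilon$--area of
$\partial\mathcal B_s$, and let $v_\varepsilon=\inf_{\mathcal B_s}V_\varepsilon$. Along a
geodesic from $p$ we have $J=0$ at $\lambda=0$. By \eqref{concave}, $J/\lambda^{n-1}$ is
then non--increasing up to the cut point. Since $\lambda(t)\le t$ and
$\lambda(s)\ge v_\varepsilon^2s$, this gives
$J(t)\le J(s)\,(t/v_\varepsilon^2s)^{n-1}$ for $t\ge s$. Integrating,
\[
\int_{\mathcal B_T\setminus\mathcal B_s}V_\varepsilon^{-1}d\mu_{h_\varepsilon}
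\le\frac{A_\varepsilon}{(v_\varepsilon^2s)^{n-1}}\,\frac{T^n}n\,.
\]
As $T\to\infty$, the end $\Sext$ alone contributes $(1+o(1))|S^{n-1}|T^n/n$ to the
left--hand side. Hence $A_\varepsilon\ge|S^{n-1}|(v_\varepsilon^2s)^{n-1}$.

Letting $\varepsilon\to0$ we find that small $\gamma$--spheres about $p$ have at least
the Euclidean area. As $\Ric(\gamma)=0$, the equality case of Bishop's local
comparison theorem shows that $\gamma$ is flat near $p$.
\end{proof}

Since $\Sigma$ is simply connected, there is a local isometry
$\cD:(\Sigma,\gamma)\to(\R^n,\delta)$.

\begin{Lemma}\label{Linj}
The map $\cD$ is injective, and $K=\R^n\setminus\cD(\Sigma)$ is a compact set of zero
Newtonian capacity.
\end{Lemma}

\begin{proof}
The differential of $\cD$ is parallel. By Lemma~\ref{Lasy} we may therefore assume,
after a rotation, that $\partial_j\cD^i=\delta^i_j+o(1)$ and $\cD=x+o(r)$ in $\Sext$. In
particular $\cD$ is proper on $\Sext$. The set $\cD(\Sext)$ is thus closed, with
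boundary contained in $\cD(\partial\Sext)$. So it contains a neighborhood of
infinity, and $K$ is compact.

From $V\le1$, \eqref{vol} and \eqref{cutoff} we obtain
\begin{equation}\label{parab}
\begin{gathered}
\operatorname{vol}_\gamma(\Omega)=\int_\Omega V^{\frac n{n-2}}d\mu_h<\infty\,,\\
\int|\nabla\chi_T|_\gamma^2\,d\mu_\gamma=\int V|\nabla\chi_T|_h^2\,d\mu_h\le\frac{|S|}T\,.
\end{gathered}
\end{equation}
Let $f\in C_c^\infty(\R^n)$, and let $z$ be the decaying solution of $-\Delta z=f$ on
$\R^n$. The function $z\circ\cD$ has bounded $\gamma$--gradient, and its flux at
infinity in $\Sext$ is $-\int f\,dx$. Therefore
\[
\int_\Sigma\chi_T\,(f\circ\cD)\,d\mu_\gamma=\int_{\R^n}f\,dx
+\int_\Omega\gamma\big(\nabla\chi_T,\nabla(z\circ\cD)\big)\,d\mu_\gamma\,.
\]
By \eqref{parab} the last term tends to zero as $T\to\infty$. Hence
$\int_\Sigma f\circ\cD\,d\mu_\gamma=\int f\,dx$ for all $f$, so almost every point of
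$\R^n$ has exactly one preimage. The set of points with at least two preimages is
open, and is therefore empty.

Identify $\Sigma$ with $\R^n\setminus K$. The function $1-\chi_T$, extended by $1$ over
$K$, is Lipschitz, has compact support, and equals $1$ near $K$. Its Dirichlet
integral tends to zero by \eqref{parab}. So $K$ has zero capacity.
\end{proof}

A positive harmonic function on the complement of a compact set of zero capacity
extends to a superharmonic function on $\R^n$~\cite[Theorem~5.2.1]{AG}. Since $U\to1$
at infinity, the Riesz decomposition shows that $U$ has the form \eqref{MP}, with
$\mu$ a finite positive measure supported in $K$. It remains to decide when such a
metric is complete. Integrals of Wolff type play a similar role for the singular
Yamabe problem~\cite{Labutin}.

\begin{Lemma}\label{Lwolff}
Let $\mu$ be a finite positive measure supported in a compact set $K\subset\R^n$, and
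define $U$ by \eqref{MP}. Then $U^{2/(n-2)}\delta$ is complete on $\R^n\setminus K$ if and
only if \eqref{wolff} holds.
\end{Lemma}

\begin{proof}
Put $p=1/(n-2)\le1$, so that the line element is $U^p|dx|$.

Assume \eqref{wolff}. A divergent curve of finite length has finite Euclidean length,
so it converges to some $x_0\in K$. For $|x-x_0|=r$ we have
$U(x)\ge(2r)^{2-n}\mu(B(x_0,r))$. The length of the curve is thus at least
$\frac12\int_0^{r'}\mu(B(x_0,r))^p\,dr/r$ for some $r'>0$. This is infinite, a
contradiction.

Conversely, let the integral in \eqref{wolff} be finite at $x_0\in K$. With
$\mu_i=\mu(B(x_0,2^{-i}))$ this means that $\sum_i\mu_i^p<\infty$. The mean of $U$ over
the sphere of radius $r$ about $x_0$ is
\begin{equation}\label{mean}
\bar U(r)=1+\int\max\{r,|y-x_0|\}^{2-n}d\mu(y)\,.
\end{equation}
For $j\ge0$ and $2^{-j-1}\le r\le2^{-j}$ it follows that
$\bar U(r)\le C\big(1+\sum_{i=0}^j2^{i(n-2)}\mu_i\big)$. Since $p\le1$,
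\[
\int_0^1\bar U^p\,dr\le C\sum_{j\ge0}2^{-j}\Big(1+\sum_{i=0}^j2^i\mu_i^p\Big)
\le C'\Big(1+\sum_{i\ge0}\mu_i^p\Big)<\infty\,.
\]
Choose $L$ with $K\subset B(x_0,L/2)$. By Jensen's inequality and Fubini's theorem,
$\int_0^LU(x_0+r\xi)^p\,dr<\infty$ for some unit vector $\xi$. Follow the segment from
$x_0+L\xi$ towards $x_0$ until it first meets $K$. This is a divergent curve of finite
length.
\end{proof}

Since $h$ is complete, \eqref{wolff} holds. In particular $K$ is exactly the support
of $\mu$, and we are in case (ii) of Theorem~\ref{T2}.

We now prove the remaining assertions about that case. Condition \eqref{wolff} implies
$\limsup_{r\to0}r^{-d}\mu(B(x,r))=\infty$ for all $x\in K$ and $d>0$. By Vitali's
covering lemma the $d$--dimensional Hausdorff measure of $K$ vanishes, so $K$ has
dimension zero. Hence $\R^n\setminus K$ is connected, and by Lemma~\ref{Lwolff} every
such $\mu$ does define a complete electrostatic system.

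If $K$ is finite, then clearly $|E|$ is bounded and there are finitely many ends. If $K$
is infinite then, being totally disconnected, it splits into arbitrarily many disjoint
non--empty compact sets. So there are infinitely many ends.

Suppose finally, as in~\cite{ChNad}, that $|E|_h=(n-2)|\nabla U^{-p}|_\delta$ is bounded.
The segment from $x\notin K$ to a nearest point of $K$ has infinite $h$--length, so $U$
is unbounded on it. Integrating along this segment gives
$U(x)^{-p}\le C\operatorname{dist}(x,K)$. Hence $U(x)\ge(C|x-x_0|)^{2-n}$ for every
$x_0\in K$. By \eqref{mean},
\[
\mu(\{x_0\})=\lim_{r\to0}r^{n-2}\bar U(r)\ge C^{2-n}\,.
\]
As $\mu$ is finite, so is $K$.

\subsection{The non--extreme case}

We need the positive mass theorem with arbitrary ends. For $n\le7$
see~\cite{LUY,LLU}, for $n\le19$ see~\cite{BHHSZ}, and for all $n$
see~\cite[Corollary~1.6]{BW}.

\begin{Theorem}\label{PMT}
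Let $(N,h')$ be a complete connected Riemannian manifold without boundary, of
dimension $n\ge3$, with positive scalar curvature. Suppose that it has an end,
diffeomorphic to the exterior of a ball, on which
$h'=(1+\beta r^{2-n})\delta+O(r^{2-n-\sigma})$ for some $\sigma>0$. Then $\beta\ge0$.
\end{Theorem}

The next statement is the rigidity argument of Schoen and Yau~\cite{SY}, arranged as
in~\cite[Section~2]{Bi} so that it applies to an incomplete metric. We give the proof
because our conformal factor is not harmonic. Write $L_{h'}=-4a\Delta_{h'}+R(h')$, so
that $R(v^{4/(n-2)}h')=v^{-(n+2)/(n-2)}L_{h'}v$.

\begin{Proposition}\label{Pricci}
Let $(N,h)$ be complete, connected and without boundary, with $R(h)\ge0$. Let $u>0$ be
a smooth function such that $h_0=u^{4/(n-2)}h$ has $R(h_0)\ge0$. Suppose that, on an end
diffeomorphic to the exterior of a ball,
\[
h_0=\delta+O(r^{2-n-\sigma})\,,\qquad u=1+\mathrm{const}\cdot r^{2-n}+O(r^{2-n-\sigma})\,.
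\]
Then $\Ric(h_0)=0$.
\end{Proposition}

\begin{proof}
Let $\cH$ be the completion of $C^\infty_c(N)$ in the norm $\|\nabla z\|_{L^2(h_0)}$. By the
Sobolev inequality on the end and the Poincar\'e inequality, this norm controls the
$L^{2n/(n-2)}$ norm on the end and the $L^2$ norm on each compact set. Let $\zeta\ge0$ be a
smooth function supported in the end and equal to $1$ for large $r$.

Call a pair $(h',q)$ \emph{admissible} if the metric $h'$ equals $h_0$ off a compact set,
$q\in C_c^\infty(N)$, $q\le R(h')$, and the form
\[
\cE(z)=\int\big(4a|\nabla z|_{h'}^2+qz^2\big)\,d\mu_{h'}
\]
is coercive on $\cH$. We claim that then
\begin{equation}\label{claim}
\min_{\zeta+\cH}\cE\le0\,.
\end{equation}

Let $v$ be the minimizer, which exists and is unique. Since $|v|$ is also a minimizer,
$v\ge0$. With $P=-4a\Delta_{h'}+q$ we have $Pv=0$, and hence $L_{h'}v\ge0$. The standard
asymptotics of harmonic functions give $v=1+\beta r^{2-n}+O(r^{2-n-\sigma'})$ for some
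$\sigma'>0$. Testing $Pv=0$ with $v-\zeta\in\cH$ and with $\zeta$ we find
\[
\cE(v)=-4a(n-2)|S^{n-1}|\,\beta\,.
\]
So we must show that $\beta\ge0$.

Choose a smooth $f>0$ which equals $r^{-n-1}$ for large $r$ and defines a bounded
functional on $\cH$. Away from the end it suffices to sum a locally finite family of bump
functions with small enough coefficients. Let $z\in\cH$ minimize $\cE(z)-2\int fz\,d\mu_{h'}$.
As before $z\ge0$. Thus $L_{h'}z\ge Pz=f$, and
$z=\mathrm{const}\cdot r^{2-n}+O(r^{2-n-\sigma'})$. Since $R(h)\ge0$, we have
$L_{h'}(1/u)\ge0$ off a compact set. Hence for large $C$ the function $y=1/u+Cz$
satisfies $L_{h'}y>0$ on $N$, and $y\ge1/u$.

For $\varepsilon>0$ the metric
\[
\Big(\frac{v+\varepsilon y}{1+\varepsilon}\Big)^{\frac4{n-2}}h'
\]
has positive scalar curvature. It is bounded below by a positive multiple of $h$, so it is
complete. Theorem~\ref{PMT} gives $\beta+\varepsilon\beta_y\ge0$, where $\beta_y$ is the
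coefficient of $r^{2-n}$ in $y$. Letting $\varepsilon\to0$ proves \eqref{claim}.

Apply \eqref{claim} first to $(h_0,\eta R(h_0))$, where $\eta\in C_c^\infty(N)$ and
$0\le\eta\le1$. Both terms of $\cE$ are non--negative, so $v\equiv1$ and $\eta R(h_0)=0$.
Thus $R(h_0)=0$ and $\zeta+\cH=1+\cH$.

Next let $h_t=h_0+tk$, with $k$ a compactly supported symmetric tensor field, and let
$R_t=R(h_t)$. Then $R_t=O(t)$ is supported in a fixed compact set, so $(h_t,R_t)$ is
admissible for small $|t|$. The minimizer is $1+z_t$, where $z_t\in\cH$ solves $Pz_t=-R_t$
and has norm $O(t)$. Therefore
\[
0\ge\cE(1+z_t)=\int R_t(1+z_t)\,d\mu_{h_t}
=-t\int\langle\Ric(h_0),k\rangle\,d\mu_{h_0}+O(t^2)\,.
\]
As $t$ can have either sign and $k$ is arbitrary, $\Ric(h_0)=0$.
\end{proof}

Assume now that (B) holds, and extend $\phi$ to the double $N$ as an even function. Then
$d\phi=VE$ and $|V|+|\phi|<1$ on $N$. Following~\cite{Masood} we set
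\[
\Pi_\pm=(1\pm V)^2-|\phi|^2>0\,,\qquad u_\pm=\tfrac12\sqrt{\Pi_\pm}\,,\qquad
h_\pm=u_\pm^{\frac4{n-2}}h\,.
\]
If $\partial\hS\neq\emptyset$ then $h_-=\iota^*h_+$.

We compute the scalar curvature of $h_+$; for $\ell=1$ compare~\cite[Eq.~(25)]{KL}. Let
$\eta=\sum_I\phi^IE^I$. From \eqref{eqV} and $\Delta\phi=\langle dV,E\rangle$ we get
\begin{align*}
\tfrac12d\Pi_+&=(1+V)\,dV-V\eta\,,\\
\tfrac12\Delta\Pi_+&=|dV|^2+V|E|^2-\langle\eta,dV\rangle+\frac{V(1+V)}{n-1}\,|B|^2\,.
\end{align*}
Insert these and \eqref{scal} into
\[
u_+^{\frac4{n-2}}R(h_+)=R-4a\,\frac{\Delta u_+}{u_+}\,,\qquad
\frac{\Delta u_+}{u_+}=\frac{\Delta\Pi_+}{2\Pi_+}-\frac{|d\Pi_+|^2}{4\Pi_+^2}\,.
\]
With $Z=1-V^2-|\phi|^2$ the result is
\begin{gather}
u_+^{\frac4{n-2}}R(h_+)=\frac{a\,\cQ}{\Pi_+^2}
+\Big(1-\frac{4V(1+V)}{(n-2)\Pi_+}\Big)|B|^2\,,\label{Rplus}\\
\cQ=\Pi_+\Pi_-|E|^2+4|\phi|^2|dV|^2+4Z\langle\eta,dV\rangle+4V^2|\eta|^2\,.\nonumber
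\end{gather}
Split $E=E_\parallel+E_\perp$ into its parts parallel and orthogonal to $\phi$ in $\R^\ell$,
with $E_\parallel=0$ where $\phi=0$. Since $|\eta|=|\phi||E_\parallel|$ and
$Z^2=\Pi_+\Pi_-+4V^2|\phi|^2$,
\begin{equation}\label{Q}
\cQ=|ZE_\parallel+2\phi\,dV|^2+\Pi_+\Pi_-|E_\perp|^2\ge0\,.
\end{equation}
For $n\ge4$ the coefficient of $|B|^2$ in \eqref{Rplus} is strictly positive. This is
clear where $V\le0$. Where $V>0$ we have $\Pi_+=\Pi_-+4V>4V$ and $1+V<2$, so the
coefficient exceeds $1-2/(n-2)\ge0$. For $n=3$ we have arranged that $B=0$. Thus
$R(h_+)\ge0$ on $N$.

On $\Sext$ we have $h_+=(u_+^2/V)^{2/(n-2)}\gamma$, and by Lemma~\ref{Lasy}
\[
u_+^2/V=1+\Pi_-/(4V)=1+O(r^{4-2n})\,.
\]
The manifold $(N,h)$ is complete, smooth by Lemma~\ref{Ldouble}, and has $R\ge0$. So
Proposition~\ref{Pricci} applies with $u=u_+$, and $\Ric(h_+)=0$ on $N$. Equations
\eqref{Rplus} and \eqref{Q} now give
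\begin{equation}\label{align}
B=0\,,\qquad ZE+2\phi\,dV=0\,.
\end{equation}

Let $y=\frac12(1+|\phi|^2-V^2)$. Then $y-|\phi|=\frac12\big((1-|\phi|)^2-V^2\big)>0$. By
\eqref{align}, $d\phi=-2V\phi\,dV/Z$ and hence $dy=-2Vy\,dV/Z$. It follows that $\phi=qy$
for a constant vector $q\in\R^\ell$, with $|q|<1$. Put $b=\sqrt{1-|q|^2}$. Then
\[
V^2=1-2y+|q|^2y^2\,,\qquad u_\pm^2=\tfrac12(1-y\pm V)\,,\qquad 2u_+u_-=by\,.
\]
In terms of $w=u_-/u_+$ and $H=u_+^{-2}$, the identities $u_+^2+u_-^2+y=1$ and
$u_+^2-u_-^2=V$ become
\begin{equation}\label{wform}
H=1+\frac{2w}b+w^2\,,\quad V=\frac{1-w^2}H\,,\quad\phi=\frac{2qw}{bH}\,,\quad
h=H^{\frac2{n-2}}h_+\,.
\end{equation}
On $\hS$ we have $0<w\le1$, with $w=1$ precisely on $\partial\hS$, and $w\to0$ at infinity
in $\Sext$. In particular $1\le H\le2+2/b$ on $\hS$, so $(\hS,h_+)$ is complete.

Suppose that $\partial\hS=\emptyset$. Then $(\hS,h_+)$ is complete and Ricci flat and has an
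asymptotically Euclidean end. By the Bishop--Gromov theorem it is $\R^n$. Formula
\eqref{Rplus}, applied to $(-V,-E)$, and \eqref{align} show that $h_-=w^{4/(n-2)}h_+$ is
scalar flat. So $w$ is a positive harmonic function on $\R^n$ tending to zero at infinity,
which is impossible.

Hence $\partial\hS\neq\emptyset$, and $h_-=\iota^*h_+$ is Ricci flat as well. Write
$h_-=\psi^{-2}h_+$, with $\psi=w^{-2/(n-2)}$. From now on derivatives refer to $h_+$. The
transformation law of the Ricci tensor gives
\[
(n-2)\,\psi\nabla^2\psi+\big(\psi\Delta\psi-(n-1)|\nabla\psi|^2\big)h_+=0\,.
\]
Thus $\nabla^2\psi=c\,h_+$ and $|\nabla\psi|^2=2c\psi$ for a function $c$. Differentiating
the second equation and using the first we find that $c$ is constant. It is positive since
$\psi$ is not constant. With $s=\sqrt{2\psi/c}$ and $s_0=\sqrt{2/c}$ we have
\[
|\nabla s|=1\,,\qquad\nabla^2(s^2)=2h_+\,,\qquad w=(s_0/s)^{n-2}\,,\qquad
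\partial\hS=\{s=s_0\}\,.
\]
By completeness the flow of $\nabla s$ identifies $\hS$ with $[s_0,\infty)\times\partial\hS$,
and $h_+=ds^2+s^2\mathring h$ for a fixed metric $\mathring h$ on $\partial\hS$. In particular
$\partial\hS$ is connected and simply connected.

For $s_1>\max_{\partial\Sext}s$ the connected set $\{s\ge s_1\}$ meets $\Sext$ and misses
$\partial\Sext$, so it lies in $\Sext$. Since $s$ is proper on $\Sext$, the manifold
$\partial\hS$ is compact. The quantity $s^2|\mathrm{Riem}(h_+)|$ is constant along the rays
of the cone. It tends to zero along them, because $s\le Cr$ and
$|\mathrm{Riem}(h_+)|=o(r^{-2})$. Hence the cone is flat, and $(\partial\hS,\mathring h)$ is the
unit round sphere.

Thus $(\hS,h_+)$ is the Euclidean region $\{|x|\ge s_0\}$, with $s=|x|$. Setting
$m=2s_0^{n-2}/b$ and $Q=mq$ turns \eqref{wform} into \eqref{RN}. This is case (i). The system
\eqref{RN} is evidently complete, and Theorem~\ref{T2} is proved. \qed

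\section{Proof of Theorem~\ref{T1}}\label{ST1}

Equip $\Sigma$ with the fields \eqref{orbit}, and let $\hS$ be the metric completion of
$(\Sigma,h)$. We show that $\hS$ is an electrostatic system. The argument is a local version
of the analysis in~\cite[Section~3]{Chstatic}.

A point of $\hS\setminus\Sigma$ is the end point of a curve in $\Sigma$ of finite $h$--length.
Since $h\ge g|_\Sigma$, this curve converges in $\cS$ to a point $p\in\partial\Sigma$. Let
$W=-g(X,X)$, so that $W(p)=0$.

\emph{Suppose that $X(p)\neq0$.} By the Frobenius theorem $X^\flat=f\,d\tau$ near $p$ in $M$,
with $f\neq0$ and $\tau(p)=0$. Contracting $X^\flat\wedge dX^\flat=0$ with $X$ gives
$W\,dX^\flat=dW\wedge X^\flat$, that is, $d(W/f)\wedge d\tau=0$. Hence $W=fG(\tau)$ for a smooth
function $G$ with $G(0)=0$. The null vector $X(p)$ is not normal to $\cS$, so $\tau$ is part of
a coordinate system $(\tau,y^A)$ on $\cS$. In these coordinates
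\[
h=g|_\cS+\frac f{G(\tau)}\,d\tau^2\,.
\]
We may assume that $\tau>0$ on the final part of our curve. If $G'(0)=0$, then
$|G|\le C\tau^2$ and the curve has infinite $h$--length. So $G'(0)\neq0$. With $x=\sqrt\tau$ we get
\[
h=g|_\cS+\frac{4f\tau}G\,dx^2\,,\qquad V=x\sqrt{fG/\tau}\,.
\]
Both are smooth in $(x,y^A)$ up to $x=0$, and $h$ is positive definite there.

The hypersurface $\{\tau=0\}\subset M$ is a Killing horizon, so Raychaudhuri's equation gives
$R_{\mu\nu}X^\mu X^\nu=0$ on it. By the field equations $i_XF$ is null or zero there. Being
orthogonal to $X$, it is proportional to $d\tau$. Thus $i_XF=\xi\,d\tau+\tau\vartheta$, with a
smooth function $\xi$ and a smooth one--form $\vartheta$. It follows that
\[
E=-\sqrt{2/a}\;\frac{2\xi\,dx+x\vartheta}{\sqrt{fG/\tau}}\,,\qquad
B=F+\frac\tau G\,d\tau\wedge\vartheta
\]
are smooth up to $x=0$.

\emph{Suppose that $X(p)=0$.} By hypothesis 3 there are normal coordinates $(T,Z,y^A)$ at $p$
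in which $X=\kappa(Z\partial_T+T\partial_Z)$, with $\kappa\neq0$. The function $W$ is constant
along orbits, so near $p$ the vector $X$ is timelike exactly where $|Z|>|T|$. We may assume
that our curve ends in the wedge $Z>|T|$.

Near $p$ the hypersurface $\cS$ is a graph $T=T(Z,y)$ with $|\partial_ZT|<1$. For each $y$, the
function $Z^2-T^2$ therefore increases strictly from zero on the part of the graph inside the
wedge. So projection along the orbits identifies this part of $\cS$ with a one--sided
neighborhood of $p$ in $\{T=0,\ Z>0\}$, and it preserves the fields \eqref{orbit}. On $\{T=0\}$
we have $X=\kappa Z\partial_T$, and hence
\[
h_{ij}=g_{ij}-\frac{g_{Ti}\,g_{Tj}}{g_{TT}}\,,\qquad V=|\kappa|Z\sqrt{-g_{TT}}\,.
\]
The factors of $Z$ cancel likewise in $E$ and $B$. So all the fields are smooth up to $Z=0$.

In both cases $\hS$ is, near the point considered, a smooth Riemannian manifold with boundary,
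and $V$ vanishes on the boundary. The charts are mutually compatible, since each is smoothly
related to coordinates built from the $h$--geodesics normal to the boundary. Thus $\hS$ is a
complete electrostatic system with interior $\Sigma$, and Theorem~\ref{T2} applies. For $n=3$
the conclusion that $E$ and $*B$ are constant multiples of one form means that a duality
rotation makes $B$ vanish.

The embedding is now obtained as in~\cite{Ch}. Flowing $\Sigma$ for a short time along $X$ gives
a simply connected tubular neighborhood, with a projection $\pi$ onto $\Sigma$. The one--form
$-X^\flat/W$ is closed there, so it equals $dt$ for some function $t$, and $X(t)=1$. The map
$(t,\pi)$ is an isometry onto an open subset of $(\R\times\Sigma,-V^2dt^2+h)$. It carries $F$ to
the Maxwell field of the model, and it maps $\Sigma$ to a graph over the whole orbit space.

Finally, on a \MP{} space--time the invariant $R_{\mu\nu}R^{\mu\nu}$ is a positive constant times
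$|E|^4$. If the closure of $\Sigma$ consists of a compact set and finitely many asymptotically
flat ends, this invariant is bounded on $\Sigma$. By Theorem~\ref{T2} the set $K$ is then
finite. \qed

\end{document}
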